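\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Surgery classification of links coloured by an arbitrary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every group $G$ we classify $G$--coloured knots and links modulo $\pm1$--framed surgeries along unknots in the kernel of the colouring. The classes with given peripheral colours are in bijection with an explicit quotient of $H_3(G)$. This extends the known classifications for dihedral groups and for some metabelian groups, and it has an analogue in every closed oriented $3$--manifold. For finite $G$ we show that finitely many local moves generate the equivalence. For Fox colourings, moves on at most four strands suffice, and four is optimal.
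\end{abstract}

\maketitle

\section{Introduction}

Let $K=K_1\cup\dots\cup K_r$ be an ordered oriented link in $S^3$, with exterior $X_K$. A \emph{$G$--colouring} of $K$ is a surjection $\rho\colon\pi_1(X_K)\to G$, taken up to inner automorphisms of $G$. We consider \emph{$G$--coloured links} $(K,\rho)$ up to ambient isotopy. Only finitely generated groups can occur, so $G$ is finitely generated throughout. The classical example is a \emph{Fox $n$--colouring}, where $n\geq3$ is odd, $G$ is the dihedral group $D_{2n}=\br{t,s\mid t^2=s^n=(ts)^2=1}$, and meridians are sent to reflections.

Surgery along a $\pm1$--framed unknot in $\ker\rho$ puts a full twist in the strands which cross a spanning disc, and the new link inherits a $G$--colouring. This is a \emph{twist move}. Coloured links related by a sequence of twist moves are \emph{$\rho$--equivalent}. The problem is to find the $\rho$--equivalence classes.

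Moskovich \cite{Mos06} proved that Fox $p$--coloured knots fall into exactly $p$ classes when $p=3,5$, and conjectured the same for all odd primes. Litherland and Wallace \cite{LW} obtained the upper bound $2p$ by bordism theory. Kricker and Moskovich \cite{KM} then proved the conjecture for all odd $n$, and asked about other groups and about links. Moskovich \cite{Mos11} went on to treat certain metabelian groups whose commutator subgroup has rank at most two, among them $A_4$. We know of no earlier classification for a group which is not metabelian.

We solve the problem for all groups and all numbers of components. Let $\mu_i,\lambda_i\in G$ be the colours of a meridian and of any longitude of $K_i$. These commute, and the pair is well defined up to the substitutions
\[
(\mu,\lambda)\longmapsto(z\mu z^{-1},\,z\lambda\mu^kz^{-1}),\qquad z\in G,\ k\in\Z .
\]
A list $P=((\mu_1,\lambda_1),\dots,(\mu_r,\lambda_r))$ of commuting pairs, each taken up to these substitutions, is called a \emph{type}. Every coloured link thus has a type.

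A commuting pair defines a map from the torus to $BG$, and so a class $\br{\mu,\lambda}\in H_2(G)$. For $k\in\Z$ let $N_k$ be the torus bundle over the circle with
\[
\pi_1(N_k)=\br{a,b,c\mid [a,b]=[a,c]=1,\ cbc^{-1}=ba^k}.
\]
If $z$ commutes with $\mu$ and $z\lambda z^{-1}=\lambda\mu^k$, then $(a,b,c)\mapsto(\mu,\lambda,z)$ sends the fundamental class of $N_k$ to an element of $H_3(G)$. Let $I(\mu,\lambda)$ be the subgroup generated by these elements, for all such $z$ and $k$. Put $I(P)=\sum_iI(\mu_i,\lambda_i)$.

\begin{thm}\label{T:main}
The type of a $G$--coloured link is invariant under $\rho$--equivalence. A type $P$ occurs if and only if
\begin{equation}\label{E:adm}
\mu_1,\dots,\mu_r\text{ normally generate }G\qquad\text{and}\qquad\sum_i\br{\mu_i,\lambda_i}=0 .
\end{equation}
In that case $H_3(G)/I(P)$ acts freely and transitively on the set of $\rho$--equivalence classes of type $P$. These classes are distinguished by the relative fundamental class $\omega(K,\rho)$ of Definition~\ref{D:omega}.
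\end{thm}

So for finite $G$ the number of classes of $r$--component links is $\sum_P|H_3(G)/I(P)|$, summed over the types which satisfy \eqref{E:adm}. The answer is often simpler. Write $H_\mu$ for the image of $H_3(\br\mu)\to H_3(G)$.

\begin{cor}\label{C:main}
\begin{enumerate}
\item Suppose that $\mu$ normally generates $G$ and has centraliser $\br\mu$. Then the classes of $G$--coloured knots with meridian colour $\mu$ form a group under connect-sum, isomorphic to $H_3(G)/H_\mu$. The condition on the centraliser is automatic when $G$ is metabelian.
\item For every $r\geq1$ there are exactly $n$ classes of Fox $n$--coloured links with $r$ components.
\end{enumerate}
\end{cor}

Theorem~\ref{T:main} also gives, for example, $15$, $10$ or $6$ classes of $A_5$--coloured knots for a meridian colour of order $2$, $3$ or $5$.

A twist move may involve any number of strands. Litherland and Wallace \cite{LW} asked whether a finite list of local moves always suffices. Two such moves for Fox colourings are the \emph{$RR$ move} of \cite{Mos06}, which changes a crossing between strands of the same colour, and the \emph{pass move}, which changes the four crossings where two parallel strands coloured $a$ cross over two parallel strands coloured $b$.

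\begin{thm}\label{T:moves}
\begin{enumerate}
\item If $G$ is finitely presented, then $\rho$--equivalence of links of a given type is generated by twist moves on a bounded number of strands. If $G$ is finite and non-trivial, then $2|G|$ strands suffice, so the list of moves is finite.
\item For Fox $n$--colourings, $\rho$--equivalence is generated by $RR$ moves and pass moves, and hence by twist moves on at most four strands. Twist moves on fewer than four strands leave infinitely many classes of knots.
\end{enumerate}
\end{thm}

Section~\ref{S:basic} contains the surgery arguments, and Theorem~\ref{T:main} is proved in Section~\ref{S:inv}. Theorem~\ref{T:moves} is proved in Section~\ref{S:moves}. In Section~\ref{S:M} we replace $S^3$ by any closed oriented $3$--manifold (Theorem~\ref{T:M}). Corollary~\ref{C:main} and the explicit counts are derived in Section~\ref{S:appl}.

Several ingredients are borrowed. The passage from a bordism to twist moves by way of Kirby's theorem is the method of Litherland and Wallace \cite{LW}, who build on Cochran, Gerges and Orr \cite{CGO}. The possible colours of a meridian and a preferred longitude were determined by Johnson and Livingston \cite{JL}, and for links by Kurlin and Lines \cite{KL}. Criterion \eqref{E:adm} is a variant of their results with the framing forgotten, and our realisation argument follows their approach. Relative fundamental classes of knot group representations are studied by Nosaka \cite{Nos}, and Sawin and Wood \cite[Lemma 4.24]{SW} realise generators of certain third homology groups by links in $S^3$. What we add to these ideas is the exact indeterminacy $I(P)$, together with the realisation of every value within each type. This turns the bordism bound into a classification. Unlike the proof in \cite{KM}, ours does not produce an explicit sequence of moves.

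\section{Basic lemmata}\label{S:basic}

In this section we relate surgery in the kernel of a colouring to homology. Manifolds are compact, smooth and oriented, and diffeomorphisms preserve orientation. By \emph{Kirby moves} on a framed link we mean isotopies, handle slides, and the addition or deletion of an isolated $\pm1$--framed unknot. We use four classical results.
\begin{itemize}
\item The map $\Omega_n(BG)\to H_n(G)$ from oriented bordism to integral homology is an isomorphism for $n=2,3$ (see \cite{CF}).
\item Every closed connected $3$--manifold contains a framed link on which surgery gives $S^3$ (the Lickorish--Wallace theorem).
\item A framed link in $S^3$ on which surgery gives $S^3$ can be changed to the empty link by Kirby moves \cite{Kir}.
\item Every diffeomorphism of $S^3$ is isotopic to the identity \cite{Cerf}.
\end{itemize}

A \emph{manifold over $G$} is a manifold with a principal $G$--bundle, where $G$ is discrete. An isomorphism of such manifolds is a diffeomorphism together with a bundle isomorphism which covers it. We call a manifold over $G$ \emph{full} if it is connected and its monodromy is onto $G$. A $G$--colouring of $K$ is the same as an isomorphism class of bundles which make $X_K$ full.

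Fix a closed surface $T$ over $G$, possibly empty. A \emph{filling} of $T$ is a $3$--manifold $Y$ over $G$ with an isomorphism $\partial Y\to T$. Using a mapping cylinder, regard $T$ as a subspace of $BG$ on which the universal bundle restricts to the given one. A filling has a classifying map $(Y,\partial Y)\to(BG,T)$, unique up to homotopy relative to $\partial Y$ because $EG$ is contractible. It therefore has a class $\br Y\in H_3(BG,T)$. Consider the exact sequence
\[
0\longrightarrow H_3(G)\longrightarrow H_3(BG,T)\overset{\partial}{\longrightarrow}H_2(T)\longrightarrow H_2(G),
\]
and put $\Phi(T)=\partial^{-1}[T]$. This is a coset of $H_3(G)$ if $[T]$ vanishes in $H_2(G)$, and is empty otherwise. Every $\br Y$ lies in $\Phi(T)$, and
\begin{equation}\label{E:diff}
\br Y-\br{Y'}=[Y\cup_T-Y']\in H_3(G).
\end{equation}

A \emph{kernel link} in $Y$ is a framed link $L$ in the interior over which the bundle is trivial. The bundle then extends uniquely over the trace of the surgery on $L$, so the surgered manifold $Y_L$ is again a filling of $T$. It is full if $Y$ is, because $\pi_1(Y-L)\to\pi_1(Y)$ is onto. Write $Y\approx Y'$ if $Y'$ is isomorphic as a filling to some such $Y_L$. This relation is symmetric, since the dual link in $Y_L$ is isotopic to a union of meridians of $L$. It is transitive, since a kernel link in $Y_L$ can be moved off the surgery solid tori.

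\begin{prop}\label{P:bord}
The map $Y\mapsto\br Y$ is a bijection from full fillings of $T$ modulo $\approx$ onto $\Phi(T)$.
\end{prop}

\begin{proof}
The trace of a surgery on a kernel link is a null-bordism over $G$ of $Y\cup_T-Y_L$. So the map is well defined by \eqref{E:diff}.

If $\Phi(T)$ is non-empty then $T$ has a filling, because $\Omega_2(BG)=H_2(G)$. By adding closed components we reach any element of $\Phi(T)$. Now connect-sum the components together, and connect-sum with one copy of $S^1\times S^2$ for each generator of $G$, having that generator as its monodromy. These operations attach $1$--handles to $Y\times[0,1]$, so they preserve $\br Y$. The result is full, which proves surjectivity.

Suppose that $Y$ and $Y'$ are full and $\br Y=\br{Y'}$. By \eqref{E:diff} there is a $4$--manifold $W$ over $G$ which is a cobordism from $Y$ to $Y'$, with side boundary $T\times[0,1]$. We may take $W$ connected. It is then built on $Y\times[0,1]$ by attaching $1$--handles, $2$--handles and $3$--handles, in that order. Let $Y_1$ and $Y_2$ be the levels just before and just after the $2$--handles. The attaching circles bound discs in $W$, so they form a kernel link, and $Y_1\approx Y_2$.

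For each $1$--handle choose a circle in $Y_1$ which runs once over it and misses the other $1$--handles. The monodromy of $Y$ is onto, so the part of the circle in $Y$ may be chosen to make the total monodromy trivial. Make the circles disjoint and embedded, and frame them arbitrarily. They form a kernel link, and $2$--handles attached along it cancel the $1$--handles. The resulting cobordism is a product, so its top is isomorphic to $Y$ as a filling. Hence $Y_1\approx Y$. The same argument with $W$ upside down gives $Y_2\approx Y'$. Therefore $Y\approx Y'$.
\end{proof}

The next two lemmata concern a link $K$ in a closed connected $3$--manifold $M$, with a surjection $\rho\colon\pi_1(X_K)\to G$. A twist move in $M$ is defined as in $S^3$, using a curve in $\ker\rho$ which bounds an embedded disc in $M$.

\begin{lem}\label{L:finger}
Let $L\subset X_K$ be a framed link whose components are sent by $\rho$ into the normal closure of the meridian colours. Then $L$ is isotopic in $M$ to a kernel link in $X_K$.
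\end{lem}

\begin{proof}
Join a component $L_j$ to $K_i$ by an embedded arc which otherwise misses $K\cup L$. Push a finger of $L_j$ along the arc and across $K_i$. This is an isotopy of $L$ in $M$, and it multiplies $\rho(L_j)$ by an element $g\mu_i^{\pm1}g^{-1}$. Either sign can be obtained. Since $\rho$ is onto, any $g$ can be obtained by a choice of arc. Finitely many such steps make every $\rho(L_j)$ trivial.
\end{proof}

\begin{lem}\label{L:kirby}
Let $L\subset X_K$ be a kernel link which, as a framed link in $M$, can be changed to the empty link by Kirby moves. Then some diffeomorphism $M_L\to M$ carries $K$, with its induced colouring, to a coloured link which is $\rho$--equivalent to $(K,\rho)$.
\end{lem}

\begin{proof}
Omit all deletions from the sequence of moves. An unknot which is due to be deleted is instead shrunk into a small ball, which later moves avoid. The sequence now changes $L$ into a $\pm1$--framed unlink $U$.

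We perform this sequence in the presence of $K$. An isotopy is extended to an ambient isotopy of $M$, which carries $(K,\rho)$ along. An added unknot is placed in a ball disjoint from $K$. The band of a handle slide is made thin and moved off $K$ by general position, so that the slide takes place in $X_K$. The new component is a band sum of two curves in $\ker\rho$, and so lies in $\ker\rho$.

None of these steps changes the coloured link in the surgered manifold, up to diffeomorphism. For a slide, this is because the trace of the surgery on $X_K$ is unchanged and the bundle extends uniquely over it. At the end $U$ is a kernel link whose components bound disjoint discs in $M$. Surgery on $U$ is therefore a sequence of twist moves.
\end{proof}

\section{An invariant for $G$--coloured links}\label{S:inv}

In this section we define $\omega$ and prove Theorem~\ref{T:main}.

A \emph{marked torus} is a torus over $G$ with a primitive class $m$ in its first homology. Isomorphisms of marked tori are required to preserve $m$. Complete $m$ to a basis $(m,l)$, oriented like the meridian and longitude on the boundary of a link exterior. The monodromies of $m$ and $l$ form a commuting pair. The choices for $l$ differ by multiples of $m$, and a bundle is determined by its monodromy up to conjugation. So two marked tori are isomorphic exactly when their pairs define the same type.

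Given a type $P$, fix a union $T=T_1\sqcup\dots\sqcup T_r$ of marked tori with monodromies $(\mu_i,\lambda_i)$. The exterior of a coloured link of type $P$ becomes a full filling of $T$ once we choose marked isomorphisms from its boundary components to the $T_i$.

\begin{lem}\label{L:indet}
Changing the boundary identification of a filling $Y$ by a marked automorphism $\varphi$ of $T_i$ changes $\br Y$ by the class of the mapping torus of $\varphi$, up to a sign fixed by convention. As the identification varies by all such automorphisms, $\br Y$ runs through exactly one coset of $I(P)$.
\end{lem}

\begin{proof}
The new filling is obtained by attaching the mapping cylinder of $\varphi$ to $Y$ as a collar. The difference of the two classes is represented by this cylinder, with its ends mapped to $T_i$ by the identity and by $\varphi$. That cycle is the mapping torus.

The diffeomorphism underlying $\varphi$ fixes $m$, so it is isotopic to a power of the Dehn twist along $m$. Hence the mapping torus is some $N_k$, with a monodromy of the form $(a,b,c)\mapsto(\mu_i,\lambda_i,z)$. Conversely, cutting any such $N_k$ along a fibre exhibits it as the mapping torus of a marked automorphism. The possible changes are thus the generators of $I(\mu_i,\lambda_i)$, up to sign. Applying automorphisms and their inverses in succession produces every element of $I(P)$.
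\end{proof}

The description by mapping tori also shows that $I(P)$ depends only on the type, and not on the pairs which represent it.

\begin{defn}\label{D:omega}
For $(K,\rho)$ of type $P$, set $\omega(K,\rho)=\br{X_K}\in\Phi(T)/I(P)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A twist move is a surgery on a kernel link in $X_K$, and it does not affect the marked boundary. So it preserves the type, and it preserves $\omega$ by Proposition~\ref{P:bord}.

Condition \eqref{E:adm} is necessary, because meridians normally generate a link group and $\partial X_K$ is null-homologous in $X_K$. Assume now that \eqref{E:adm} holds. Then $\Phi(T)$ is non-empty, and $H_3(G)/I(P)$ acts freely and transitively on $\Phi(T)/I(P)$. It remains to show that $\omega$ is a bijection from the classes of type $P$ to this set.

Take any element of $\Phi(T)$ and represent it by a full filling $Y$, using Proposition~\ref{P:bord}. Attach solid tori to $Y$ so that the marked curves bound discs. This gives a closed manifold $N$. The cores form a link $K$ with exterior $Y$, which we orient so that the marked curves are positive meridians. Choose a framed link $L\subset N$ with $N_L\cong S^3$, and move it into $Y$. The $\mu_i$ normally generate $G$, so by Lemma~\ref{L:finger} we may take $L$ to be a kernel link. Then $Y_L$ is the exterior of a coloured link of type $P$ in $S^3$, and $\br{Y_L}=\br Y$. Thus $P$ occurs and $\omega$ is onto.

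Suppose that $(K,\rho)$ and $(K',\rho')$ have type $P$ and the same invariant. By Lemma~\ref{L:indet} we can choose boundary identifications for which $\br{X_K}=\br{X_{K'}}$. Proposition~\ref{P:bord} gives a kernel link $L\subset X_K$ and an isomorphism of fillings $(X_K)_L\to X_{K'}$. This isomorphism preserves oriented meridians, so it extends to a diffeomorphism $S^3_L\to S^3$ which carries $K$, with its induced colouring, to $(K',\rho')$. By Kirby's theorem, Lemma~\ref{L:kirby} applies to $L$. Hence $(K',\rho')$ is the image, under a diffeomorphism of $S^3$, of a coloured link which is $\rho$--equivalent to $(K,\rho)$. That diffeomorphism is isotopic to the identity, so $\omega$ is injective.
\end{proof}

\begin{rem}
The type and $\omega$ are preserved by surgery on any kernel link, even one which changes the ambient manifold. So a choice of one knot from each class is a minimal complete set of base-knots in the sense of \cite{KM}.
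\end{rem}

\section{Local moves}\label{S:moves}

In this section we prove Theorem~\ref{T:moves}. The idea is to simplify the strands of a twist by braiding them, after adding cancelling pairs. This kind of stabilisation is familiar from the Conway--Parker theorem on Hurwitz orbits (see \cite{FV}).

Fix a type, and let $C\subset G$ be the union of the conjugacy classes of the $\mu_i$. We use words in letters $x_g^{\pm1}$ with $g\in C$. The \emph{value} of a word is its image under $x_g\mapsto g$. The \emph{conjugation relations} are $x_gx_hx_g^{-1}=x_{ghg^{-1}}$.

\begin{prop}\label{P:short}
Suppose that $G$ is presented on the generators $x_g$ by the conjugation relations and further relators of length at most $k$, where $k\geq2$. Then every twist move is a composite of isotopies and twist moves on at most $2k$ strands.
\end{prop}

\begin{proof}
Consider a twist move along a disc $D$ transverse to $K$. A system of arcs from a point of $\partial D$ to the punctures $D\cap K$ gives a word $w$ of value $1$, whose letters record the colours and signs of the punctures. Changes of the system of arcs realise the \emph{Hurwitz moves}
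\[
x_g^{\epsilon}\,x_h^{\delta}\ \longleftrightarrow\ x_{g^{\epsilon}hg^{-\epsilon}}^{\delta}\,x_g^{\epsilon},\qquad\epsilon,\delta=\pm1 .
\]
Let $\mathcal M$ be the monoid of words modulo Hurwitz moves. A letter which is moved leftwards past a word is conjugated by the value of that word. Hence words of value $1$ are central in $\mathcal M$. This applies to the \emph{cancelling pairs} $x_gx_g^{-1}=x_g^{-1}x_g$.

Declare $u\equiv v$ if $up=vq$ in $\mathcal M$ for some products $p,q$ of cancelling pairs. By centrality this is a congruence. The quotient is a group in which the conjugation relations hold and the further relators are central. Since $w$ has value $1$, the hypothesis gives
\begin{equation}\label{E:split}
wp=r_1^{\pm1}\cdots r_j^{\pm1}\,q\quad\text{in }\mathcal M,
\end{equation}
where the $r_i$ are among the further relators and $p,q$ are products of cancelling pairs.

Let $g\in C$. Since $\rho$ is onto, there is an arc from $K$ to a point of $D$ next to the basepoint, disjoint from $\partial D$, along which the meridian has colour $g$. Push a finger of $K$ along this arc and through $D$. This isotopy avoids $\partial D$, so it does not change the result of the twist move. Each passage of the finger through $D$ inserts a cancelling pair in $w$, and the last passage inserts $x_gx_g^{-1}$. By repeating this we replace $w$ with $wpp'$, where $p'$ is a product of cancelling pairs.

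By \eqref{E:split}, for a suitable system of arcs the word of $D$ is now a concatenation of words of value $1$ and of length at most $k$. So the punctures lie in disjoint subdiscs $D_1,\dots,D_e$, each containing at most $k$ of them and each with boundary in $\ker\rho$.

The mapping class group of $D-\bigcup\operatorname{int}D_i$, with the boundary fixed pointwise, is the framed pure braid group on $e$ strands. By Artin's generators for pure braids, it is generated by Dehn twists along curves which surround one or two of the $D_i$. These curves lie in $\ker\rho$ and surround at most $2k$ punctures. Write the Dehn twist along $\partial D$ as a product of such twists, and place their curves at successive levels of a neighbourhood $D\times[0,1]$. The corresponding twist moves produce the same braid as the original move. They also produce the same colouring, since a colouring is determined by its restriction to the outside of $D\times[0,1]$.
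\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:moves}]
Part (1). Choose a finite generating set $S\subset C$ which meets every conjugacy class in $C$, and a finite presentation $G=\br{S\mid R}$. The conjugation relations express every $x_g$ in terms of the $x_s$ with $s\in S$. Together with $R$ they therefore present $G$, and Proposition~\ref{P:short} applies.

If $G$ is finite, a word of length greater than $|G|$ has a non-empty subword of value $1$ and length at most $|G|$, because two of its first $|G|+1$ partial products agree. So the words of value $1$ and length at most $|G|$ are a set of relators, and we may take $k=|G|$.

Part (2). Here $C$ is the set of reflections. Let $Q$ be the group defined by the conjugation relations and the relators $x_g^2$. It is generated by $x_a$ and $x_b$, where $a=t$ and $b=ts$. Write $n=2j+1$. In $D_{2n}$ we have $(ab)^ja(ab)^{-j}=b$, so the conjugation relations give $(x_ax_b)^jx_a(x_ax_b)^{-j}=x_b$. As $x_a$ and $x_b$ square to $1$, this says that $(x_ax_b)^n=1$. Hence $Q=D_{2n}$ and we may take $k=2$.

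Each $D_i$ in the proof above now meets two strands of the same colour. A twist around one $D_i$ is an $RR$ move, up to isotopy. A twist around two of them consists of a twist around each and a clasp between the two pairs of strands, and the clasp is made by one pass move. Conversely, the same decomposition expresses a pass move as three twist moves.

A product of an odd number of reflections is non-trivial. So a twist move on fewer than four strands is an isotopy or an $RR$ move. We finish by constructing an unbounded invariant of $RR$ moves.

Let $V\subset\F_2^n$ be the subspace of vectors of even weight, on which $D_{2n}$ acts by permuting coordinates. Let $\nu(K,\rho)$ be the number of lifts of $\rho$ to homomorphisms into $V\rtimes D_{2n}$ which send meridians to conjugates of $t$. The conjugates of $t$ over a reflection $c$ are the elements $(v,c)$ with $v\in(1+c)V$. Since $c$ fixes $(1+c)V$, they commute with one another. At a crossing of two strands of the same colour, the lifted Wirtinger relation therefore says only that each strand keeps its label. This does not depend on which strand is on top, so $RR$ moves preserve $\nu$.

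Since $n$ is odd, $s-1$ is invertible on $V$. It follows that $t$ normally generates $V^d\rtimes D_{2n}$ for every $d$. By Theorem~\ref{T:main}, some knot is coloured by this group with type $(t,1)$. The $d$ projections $V^d\to V$ give distinct lifts of the underlying Fox colouring, so $\nu\geq d$.
\end{proof}

\section{Coloured links in other $3$--manifolds}\label{S:M}

Let $M$ be a closed connected $3$--manifold, and put $\pi=\pi_1(M)$ and $\Gamma=G\times\pi$. In this section a $G$--colouring of a link $K\subset M$ is a surjection $\rho\colon\pi_1(X_K)\to G$ \emph{whose meridian colours normally generate $G$}. In $S^3$ this condition is automatic.

Let $\iota\colon\pi_1(X_K)\to\pi$ be induced by inclusion. Its kernel is normally generated by meridians, and so is mapped onto $G$ by $\rho$. Hence $\hat\rho=(\rho,\iota)$ is onto $\Gamma$. We define the type of $(K,\rho)$ to be the type of $\hat\rho$. It is a list of commuting pairs in $\Gamma$ of the form $\hat\mu_i=(\mu_i,1)$, $\hat\lambda_i=(\lambda_i,\gamma_i)$. A twist move takes place in a ball, so twist moves for $\rho$ and for $\hat\rho$ are the same thing.

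\begin{thm}\label{T:M}
A type $P$ of this form occurs in $M$ if and only if the $\mu_i$ normally generate $G$ and $\sum_i\br{\hat\mu_i,\hat\lambda_i}=0$ in $H_2(\Gamma)$. In that case
\[
\ker\bigl(H_3(\Gamma)\to H_3(\pi)\bigr)\big/I(P)
\]
acts freely and transitively on the set of $G$--coloured links of type $P$ in $M$, modulo ambient isotopy and twist moves.
\end{thm}

Two known results take the place of the theorems of Kirby and Cerf.
\begin{enumerate}
\item[(a)] Let $L\subset M$ be a framed link with null-homotopic components, so that the trace of the surgery has fundamental group $\pi$ and defines a map $e\colon\pi_1(M_L)\to\pi$. If $e$ is induced by a diffeomorphism $M_L\to M$, then $L$ can be changed to the empty link by Kirby moves. This is due to Fenn and Rourke \cite{FR}; see \cite[Remark 3.2]{HabW}.
\item[(b)] A diffeomorphism of $M$ which induces an inner automorphism of $\pi$ is isotopic to a product of sphere twists \cite[Proposition 2.1]{HatW}. A \emph{sphere twist} is supported in an embedded $S^2\times[0,1]$, where it rotates $S^2\times\{u\}$ through the angle $2\pi u$ about a fixed axis.
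\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:M}]
The conditions are necessary as before. Assume that they hold, and define $T$, $\Phi(T)$ and $\omega$ using the group $\Gamma$. The type and $\omega$ are invariant under twist moves and ambient isotopy.

Regarded as a surface over $\pi$, $T$ is filled by solid tori in which the marked curves bound discs. Attaching these to a filling $Y$ gives a closed manifold $N$ over $\pi$. By \eqref{E:diff}, the rule $\br Y\mapsto[N]$ defines a map $\Phi(T)\to H_3(\pi)$ which is equivariant for the split surjection $H_3(\Gamma)\to H_3(\pi)$. Regard $M$ as a manifold over $\pi$ by means of its universal cover. The preimage $\Phi_M$ of $[M]$ is then a coset of $\ker(H_3(\Gamma)\to H_3(\pi))$.

This kernel contains $I(P)$. Indeed, each of the relevant maps $\pi_1(N_k)\to\pi$ kills $a$, so it factors through $\Z^2$, and $H_3(\Z^2)=0$. The exterior of a link of type $P$ in $M$ has its class in $\Phi_M$. We show that $\omega$ is a bijection onto $\Phi_M/I(P)$.

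Let $Y$ be a full filling with $\br Y\in\Phi_M$. Then $N$ and $M$ are full over $\pi$ and $[N]=[M]$. Proposition~\ref{P:bord}, for the group $\pi$ and the empty surface, gives a kernel link $L\subset N$ with $N_L\cong M$ over $\pi$. Move $L$ into $Y$. Its components have monodromy in $G\times1$, which is the normal closure of the $\hat\mu_i$. By Lemma~\ref{L:finger} we may take $L$ to be a kernel link over $\Gamma$. Then $Y_L$ is the exterior of a link in $M$ with a colouring of the form $(\rho,\iota)$. So $\omega$ is onto.

Suppose that $(K,\rho)$ and $(K',\rho')$ have type $P$ and the same invariant. As in Section~\ref{S:inv}, we find a kernel link $L$ for $\hat\rho$ and a diffeomorphism $h\colon M_L\to M$ which carries $K$, with its induced $\Gamma$--colouring, to $(K',\hat\rho')$. The components of $L$ are null-homotopic in $M$. Comparing the second coordinates of the colourings shows that $h_*=e$ up to conjugation, and an isotopy of $h$ removes the conjugation. By (a), Lemma~\ref{L:kirby} applies over $\Gamma$. Hence $(K',\hat\rho')$ is the image, under a diffeomorphism $f$ of $M$, of a coloured link which is $\rho$--equivalent to $(K,\hat\rho)$. Both colourings have second coordinate $\iota$, so $f$ induces an inner automorphism of $\pi$.

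By (b), it remains to see that a sphere twist changes a coloured link by a twist move. Isotope the link to meet $S^2\times[0,1]$ in vertical arcs inside $D\times[0,1]$, where $D$ is a small disc around a pole. The sphere twist puts a full twist in these strands and leaves the colouring outside unchanged. The curve $\partial D$ bounds the complementary disc of $S^2$ in the link exterior, so it lies in the kernel of the colouring.
\end{proof}

\section{Applications}\label{S:appl}

We return to $S^3$ and evaluate the classification.

\subsection{Knots with a trivially coloured longitude}

\begin{prop}\label{P:triv}
We have $I(\mu,1)=H_\mu$. If $\mu$ normally generates $G$, then the classes of knots of type $(\mu,1)$ form a group under connect-sum. An isomorphism to $H_3(G)/H_\mu$ sends a knot to the class of the manifold obtained by surgery along any longitude in $\ker\rho$.
\end{prop}

\begin{proof}
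The marked torus with monodromy $(\mu,1)$ is filled by a solid torus $U$ in which $l$ bounds a disc. By Lemma~\ref{L:indet} and \eqref{E:diff}, $I(\mu,1)$ is generated by the classes $[U\cup_\varphi-U]$, where $\varphi$ is a marked automorphism. The fundamental group of each of these manifolds is generated by $m$, so its class lies in $H_\mu$. If $\mu$ has infinite order then $H_\mu=0$. If $\mu$ has order $q$, take $\varphi$ to cover the $q$th power of the Dehn twist along $m$. We obtain a lens space whose fundamental group maps isomorphically to $\br\mu$, and its class generates $H_3(\br\mu)$. Thus $I(\mu,1)=H_\mu$.

The stated invariant is $\omega-\br U$, so it is bijective by Theorem~\ref{T:main}. To see that it is additive, take two knots with longitudes $l,l'$ in the kernels of their colourings. Surgery on the connect-sum along $ll'$ gives $X_K\cup X_{K'}$, glued by $m=m'$ and $l=-l'$. Thicken the two separately surgered manifolds, and glue the thickenings along the surgery solid tori at one end. This is a bordism over $G$ from their disjoint union to $X_K\cup X_{K'}$.
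\end{proof}

\subsection{Metabelian groups}

Let $G$ be metabelian and normally generated by $\mu$. Put $A=[G,G]$, and let $\tau$ be conjugation by $\mu$ on $A$. A subscript $\tau$ denotes coinvariants.

\begin{prop}\label{P:meta}
We have $G=A\rtimes\br\mu$, and the centraliser of $\mu$ is $\br\mu$. The group $E=H_3(G)/H_\mu$ lies in an exact sequence
\[
H_2(\br\mu;\Lambda^2A)\longrightarrow H_3(A)_\tau\longrightarrow E\longrightarrow H_1(\br\mu;\Lambda^2A)\longrightarrow0 .
\]
In particular:
\begin{enumerate}
\item If $A=\Z/n$ and $\tau$ is multiplication by $\xi$, then $E\cong\Z/\gcd(n,\xi+1)$.
\item Let $A=\F_p^d$, with $p$ an odd prime and $\mu$ of finite order prime to $p$. Let $\xi_1,\dots,\xi_d\in\overline{\F}_p$ be the eigenvalues of $\tau$. Then $E$ is an $\F_p$--vector space of dimension
\[
\#\{i\leq j:\xi_i\xi_j=1\}+\#\{i<j<k:\xi_i\xi_j\xi_k=1\}.
\]
\end{enumerate}
\end{prop}

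\begin{proof}
The group $G/A$ is generated by $\mu$, so $G/(\tau-1)A$ is abelian and $(\tau-1)A=A$. As $A$ is a finitely generated module over the Noetherian ring $\Z[\tau^{\pm1}]$, the surjection $\tau-1$ is also injective. Hence no non-trivial element of $A$ commutes with $\mu$, which gives the first two claims.

Consider the Lyndon--Hochschild--Serre spectral sequence $H_i(\br\mu;H_j(A))$. Its row $j=0$ splits off, because the extension splits. Its row $j=1$ vanishes, because $\tau-1$ acts on it both invertibly and as zero. Since $H_2(A)=\Lambda^2A$, the exact sequence follows.

In case (1), $\Lambda^2A=0$ and $\tau$ acts on $H_3(A)=\Z/n$ by $\xi^2$. As $\xi-1$ is a unit, the coinvariants are as stated. In case (2), $E=H_3(A)_\tau$ by coprimality, and $\tau$ acts semisimply. The group $H_3(A)$ is killed by $p$, and $H_3(A;\F_p)\cong\Lambda^3A\oplus(A\otimes A)$ by \cite[Section V.6]{Bro}. The universal coefficient sequence then gives $H_3(A)\cong\Lambda^3A\oplus\operatorname{Sym}^2A$ as $\tau$--modules. The formula counts the eigenvalue $1$ in this module.
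\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
If $\mu$ has centraliser $\br\mu$, then $(\mu,1)$ is the only type of knot with meridian colour $\mu$. Part (1) follows from Propositions~\ref{P:triv} and~\ref{P:meta}. For Fox colourings the only type is $((t,1),\dots,(t,1))$. It satisfies \eqref{E:adm}, and $I(P)=H_t$. Proposition~\ref{P:meta}(1) with $\xi=-1$ gives $n$ classes.
\end{proof}

The representatives of \cite{Mos06} can be recovered for every odd $n$. Surgery on an $(n,2)$--torus knot along its cabling slope $\pm2n$ gives a connect-sum of lens spaces of orders $2$ and $n$ \cite{Moser}. This slope lies in the kernel of any Fox $n$--colouring. The induced surjection $\Z/2*\Z/n\to D_{2n}$ maps $\Z/n$ isomorphically to the rotations, so the class of the knot generates $E\cong\Z/n$. Its connect-sums with itself therefore represent all $n$ classes.

For other metacyclic groups the count is smaller than $n$. When comparing with the invariants of \cite{Mos11}, which are read from a coloured Seifert surface, note that conjugation by $\mu$ fixes the coloured knot but acts on $H_3(A)$ by $\xi^2$.

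\begin{rem}
The bound in Theorem~\ref{T:moves}(1) must depend on $G$. Take $A=\F_p^2$ with $p\geq5$ and $\tau=\operatorname{diag}(\xi,\xi^{-1})$, where $\xi$ is a primitive root. Colourings of a knot by $G=A\rtimes\Z/(p-1)$ with meridian colour $\mu$ correspond, by means of the linking number, to colourings by $A\rtimes\Z$. A twist move for $G$ on fewer than $p-1$ strands has linking number zero, so it is also a twist move for $A\rtimes\Z$. But $\tau$ acts trivially on $\Lambda^2A$, so by Proposition~\ref{P:meta} the group $A\rtimes\Z$ has $p$ times as many classes as $G$.
\end{rem}

\subsection{Some finite groups}

The table gives the number of classes of knots with a fixed meridian colour $\mu$. The group $A_4$ was treated in \cite{Mos11}. The homology groups are known; for the last row see \cite{Hut}.
\[
\begin{array}{l|l|l|l}
G&\mu&H_3(G)&\text{classes}\\\hline
A_4&\text{order }3&\Z/6&2\\
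S_4&\text{a transposition}&\Z/2\oplus\Z/12&12\\
A_5&\text{order }2,\ 3,\ 5&\Z/30&15,\ 10,\ 6\\
SL_2(\F_p),\ p\geq7\text{ prime}&\text{order }p&\Z/(p^2-1)&2(p^2-1)
\end{array}
\]

When $\mu$ has odd order in $A_4$ or $A_5$, the group $\br\mu$ is a self-centralising Sylow subgroup. So $H_\mu$ is the corresponding primary part of $H_3(G)$, and Corollary~\ref{C:main} applies.

For the two involutions the centraliser is a Klein four-group. Its preimage in the central extension $GL_2(\F_3)$ or $SL_2(\F_5)$ is not abelian. Hence $\br{\mu,\lambda}\neq0$ for $\lambda\notin\br\mu$, and $(\mu,1)$ is the only type which occurs. In both cases $H_\mu$ has order $2$. For $S_4$ this follows from the sign homomorphism. For $A_5$ it holds because the third homology of a Sylow $2$--subgroup is generated by the images of its three subgroups of order $2$, and these are conjugate in $A_5$.

In $SL_2(\F_p)$ the centraliser of $\mu$ is the cyclic group $\{\pm1\}\times\br\mu$, so both types $(\mu,1)$ and $(\mu,-1)$ occur. The generators of $I(\mu,\pm1)$ come from $H_3(\{\pm1\})\oplus H_3(\br\mu)$. The first component vanishes because the map $\pi_1(N_k)\to\{\pm1\}$ factors through $\Z^2$. The second dies in $H_3(G)$, whose order is prime to $p$. Each type therefore contains $p^2-1$ classes.

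\end{document}
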